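# Integrable $1/r^2$ Spin Chains on Both Sides of a Reflecting End

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $B_N$-type Polychronakos–Frahm chain is solved on every lattice, real or complex, that satisfies its equilibrium condition. Each lattice is labelled by a pair of Young diagrams, which fixes an integer spectrum. The lattices with real squared coordinates are classified. Apart from the known Laguerre lattice and its mirror image, they are given by the zeros of exceptional Laguerre polynomials, and they carry new Hermitian $SU(\nu)$-invariant chains. For each of them we construct commuting integrals that separate all states, and we find the energy of every state.

---

The Haldane–Shastry chain [1] and the Polychronakos–Frahm (PF) chain [2] owe their solvability to particle models of Calogero–Sutherland type. The spins sit at a classical equilibrium of the particles, and the equilibrium condition makes the integrals commute with the Hamiltonian.

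In ref. [3], Yamamoto and Tsuchiya introduced the $B_N$-type PF chain, which has a reflecting end. They proved that it is integrable when the squared coordinates are the zeros of a Laguerre polynomial. Its partition function was later obtained by the freezing trick, first for spin reversal [4] and then for a general reflection matrix [5]. Its levels were classified by motifs in ref. [6]. All these works concern the Laguerre lattice, which minimizes the classical potential.

The equilibrium condition also has other solutions, connected with Wronskians of Hermite and Laguerre polynomials [7,8]. In type $A$, Felder and Veselov [9] found the spectrum of the Moser matrix at these solutions, which amounts to the one-magnon sector of a chain. The freezing trick does not apply there, because real particles cannot be localized at complex points. To our knowledge the many-body problem on such lattices has not been solved, and it has not been noticed that in type $B$ some of them give Hermitian chains.

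This letter has three purposes: to find the spectrum on every equilibrium lattice, to classify the real lattices, and to construct a complete set of integrals for them.

We describe the models and the results first. The Hamiltonian is

$$
H=\sum_{j<k}\left[\frac{1-P_{jk}}{(x_j-x_k)^2}+\frac{1-\bar P_{jk}}{(x_j+x_k)^2}\right]+\frac\gamma2\sum_{j=1}^N\frac{1-P_j}{x_j^2},\qquad \gamma>0 . \tag{1}
$$

It acts on $V=(\mathbb C^\nu)^{\otimes N}$. Here $P_{jk}$ exchanges two spins, $P_j$ acts at site $j$ as $\mathrm{diag}(\epsilon_1,\dots,\epsilon_\nu)$, and $\bar P_{jk}=P_jP_kP_{jk}$. Of the signs $\epsilon_a$, let $\nu_\pm$ equal $\pm1$. These operators represent the group $W$ of signed permutations. The Hamiltonian of ref. [3] is $-2H$ plus a constant.

By a *lattice* we mean a set of $N$ distinct nonzero complex numbers $y_j=x_j^2$ such that

$$
x_j=F_j(x):=2\sum_{k\ne j}\left[\frac1{(x_j-x_k)^3}+\frac1{(x_j+x_k)^3}\right]+\frac{\gamma^2}{x_j^3}. \tag{2}
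$$

Changing the order or the signs of the $x_j$ only conjugates $H$. We call the lattice *real* if all $y_j$ are real, negative values being allowed. For $P_j=1$ the Hamiltonian becomes

$$
H=\sum_{j<k}\frac{2(y_j+y_k)}{(y_j-y_k)^2}\,(1-P_{jk}), \tag{3}
$$

which is Hermitian and $SU(\nu)$-invariant on every real lattice.

The irreducible representations of $W$ correspond to pairs $(\lambda,\mu)$ of Young diagrams with $|\lambda|+|\mu|=N$, where $((N),\emptyset)$ is the trivial one. For a box $b$, let $h(b)$ be its hook length and $c(b)$ its column number minus its row number. Put

$$
\hat c(b)=c(b)+\gamma/2\quad(b\in\lambda),\qquad \hat c(b)=c(b)-\gamma/2\quad(b\in\mu).
$$

We write $S_\lambda[X]$ for the Schur function whose variables are the monomials of the series $X$, counted with multiplicity.

**(I)** *Every lattice has a label $(\lambda,\mu)$, and different lattices have different labels. The Hamiltonian (1) is diagonalizable, its eigenvalues are integers, and*

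$$
\mathrm{tr}\,q^{H}=\frac{S_\lambda\!\left[\frac{\nu_++q\nu_-}{1-q^2}\right]S_\mu\!\left[\frac{\nu_-+q\nu_+}{1-q^2}\right]}{S_\lambda\!\left[\frac1{1-q^2}\right]S_\mu\!\left[\frac q{1-q^2}\right]} . \tag{4}
$$

*For $\nu_+=\nu_-=1$ this equals $q^{E_0}\prod_b(1+q^{h(b)})$, where $E_0=-|\mu|-\sum_b(\mathrm{row}(b)-1)$.*

To list the real lattices, let $m$ be the number of negative $y_j$ and put $n=N-m$. In terms of Laguerre polynomials, define

$$
\begin{aligned}
&\text{(a)}\quad Q=fg+fg'-f'g, && f=L_n^{(\gamma-2)}(y), && g=L_m^{(\gamma-2)}(-y),\\
&\text{(b)}\quad Q=(y-\gamma)fg+y(fg'-f'g), && f=L_{n-1}^{(\gamma)}(y), && g=L_m^{(-\gamma)}(-y).
\end{aligned} \tag{5}
$$

These are the exceptional Laguerre polynomials of types I and III with parameter $\gamma-1$ [10,11]. Let (c) denote $Q(-y)$, where $Q$ is the polynomial (b) with $n$ and $m$ interchanged.

**(II)** *For $\gamma\neq1$ the real lattices are exactly the zero sets of the following polynomials.*

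| polynomial | range | $(\lambda,\mu)$ | $\sum_j y_j$ |
|---|---|---|---|
| (a) | $\gamma>1,\ 0\le m\le N$ | $((n),(1^m))$ | $(n-m)(N+\gamma-1)$ |
| (b) | $\gamma<1,\ 0\le m\le N-1$ | $((n,1^m),\emptyset)$ | $N(n-m-1+\gamma)$ |
| (c) | $\gamma<1,\ 1\le m\le N$ | $(\emptyset,(n+1,1^{m-1}))$ | $N(n-m+1-\gamma)$ |

*Thus there are $N+1$ real lattices for $\gamma>1$ and $2N$ for $\gamma<1$. For $\gamma=1$ there are only the cases $m=0$ and $m=N$ of (a), which are the zeros of $L_N^{(0)}(\pm y)$.*

On a real lattice the numbers $\hat c(b)$ are distinct, and we list them as $\hat c_1<\dots<\hat c_N$. For two colours $a,a'\in\{1,\dots,\nu\}$, put $\delta(a,a')=1$ if $\epsilon_a\ne\epsilon_{a'}$. If $\epsilon_a=\epsilon_{a'}$, put $\delta(a,a')=0$ for $a\le a'$ and $\delta(a,a')=2$ for $a>a'$.

**(III)** *On every real lattice, the operators $K_{a,r}$ of (20) below commute with each other and with $H$, and their joint spectrum is simple. Their eigenstates are labelled by the words $\sigma\in\{1,\dots,\nu\}^N$. The state $\sigma$ has $K_{a,r}=\sum_{i:\,\sigma_i=a}\hat c_i^{\,r}$ and energy*

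$$
E(\sigma)=\sum_{i=1}^{N-1}e_i\,\delta(\sigma_i,\sigma_{i+1})+|\lambda|\,\frac{1-\epsilon_{\sigma_{m+1}}}2-|\mu|\,\frac{1-\epsilon_{\sigma_m}}2,
\qquad
e_i=\begin{cases}-i,&i<m,\\ |\mu|-m,&i=m,\\ N-i,&i>m.\end{cases} \tag{6}
$$

*The term belonging to an empty diagram is omitted.*

The chain of refs. [3–6] is the case $m=0$, and $m=N$ is its negative. For $0<m<N$ the sites $y_j$ lie on both sides of the origin and the dispersion $e_i$ has a sawtooth form. These are the new Hermitian chains (3).

We begin the proofs with the exchange operator formalism. Let $\mathcal F$ be the space of functions on the orbit $Wx$, so that $\dim\mathcal F=|W|=2^NN!$. Let $z_j$ denote multiplication by the $j$-th coordinate, and let $M_{jk},\bar M_{jk},M_j$ denote the reflections acting on $\mathcal F$. The $z_j$ separate the points of the orbit and $W$ permutes them transitively, so these operators act irreducibly.

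Let $\bar H$ be the operator (1) with $x,P$ replaced by $z,M$. It commutes with $W$ and annihilates the constant function. Evaluation at $x$ identifies $(\mathcal F\otimes V)^W$ with $V$ and turns $\bar H$ into $H$.

The frozen Dunkl operators are

$$
D_j=\sum_{k\ne j}\left[\frac1{z_j-z_k}M_{jk}+\frac1{z_j+z_k}\bar M_{jk}\right]+\frac\gamma{z_j}M_j . \tag{7}
$$

We use the following identities of ref. [3], which hold for arbitrary positions. The $D_j$ commute, they transform under $W$ like the $z_j$, and

$$
\begin{gathered}
{}[D_j,z_j]=-\sum_{k\neq j}(M_{jk}+\bar M_{jk})-2\gamma M_j,\qquad [D_j,z_k]=M_{jk}-\bar M_{jk}\quad(j\ne k),\\
[\bar H,z_j]=D_j,\qquad[\bar H,D_j]=F_j(z).
\end{gathered} \tag{8}
$$

On a lattice $F_j(z)=z_j$. Put $A_j=(z_j+D_j)/2$, $B_j=(z_j-D_j)/2$ and $T_{jk}=(M_{jk}+\bar M_{jk})/2$. Then

$$
\begin{gathered}
{}[A_j,A_k]=[B_j,B_k]=0,\qquad [B_j,A_j]=\sum_{k\ne j}T_{jk}+\gamma M_j,\\
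[B_j,A_k]=-\tfrac12(M_{jk}-\bar M_{jk})\quad(j\ne k),
\end{gathered} \tag{9}
$$

and $[\bar H,A_j]=A_j$, $[\bar H,B_j]=-B_j$. The eigenvectors of $\bar H$ with integer eigenvalues therefore span a nonzero invariant subspace, which must be all of $\mathcal F$. Hence $H$ is diagonalizable with integer spectrum.

Let $\mathcal A$ be the abstract algebra generated by $W$ and the vectors $A_j,B_j$, subject to (9). It is the rational Cherednik algebra at $t=0$, graded by $\deg A_j=1$ and $\deg B_j=-1$. Multiplication $\mathbb C[A]\otimes\mathbb CW\otimes\mathbb C[B]\to\mathcal A$ is bijective [12].

The lowest eigenspace $\tau$ of $\bar H$ is annihilated by the $B_j$. Any nonzero $W$-submodule $\tau'\subset\tau$ generates $\mathcal F=\mathbb C[A]\tau'$, and so $\tau'=\tau$. Thus $\tau$ is irreducible, and we take the corresponding pair $(\lambda,\mu)$ as the label. The space $\mathcal F$ is a quotient of the Verma module $\Delta=\mathbb C[A]\otimes\tau$.

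For any polynomial $G$, (8) and the Leibniz rule express $[D_j,G(z)]$ in $\mathcal A$ through the divided differences of $G$ along the reflections. Hence $G(z)$ is central when $G$ is $W$-invariant, and so are its homogeneous components $G_k$ in the grading of $\mathcal A$.

- For $k<0$, $G_k$ annihilates $\tau$ and therefore all of $\Delta$.
- For $k=0$, it acts on $\Delta$ as a scalar $G_\tau$. By (9), this scalar is a polynomial in $\gamma$ that depends only on $G$ and $\tau$.
- For $k>0$, it is a scalar on $\mathcal F$ and raises the energy, so it vanishes on $\mathcal F$.

It follows that

$$
G(x)=G_\tau\qquad\text{for every invariant }G. \tag{10}
$$

The label therefore determines the lattice.

Next we compute the character of $\mathcal F$. The result, (11), is known for restricted Cherednik algebras [13,14], but a direct proof is short. Let $J$ be the span of all $G_k$ with $k>0$. The submodule $J^l\Delta$ lies in degrees $\ge l$. On $L=J^l\Delta/J^{l+1}\Delta$ each invariant $G(z)$ acts as the number $G(x)$.

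Since $Wx$ is a regular orbit, the polynomials $G-G(x)$ generate its vanishing ideal. So $L$ is the sum of the joint eigenspaces $L_{wx}$ of the $z_j$. By (8), the difference between $D_j$ and the right side of (7) commutes with every $z_k$, so it is block diagonal. The right side of (7) has no diagonal blocks. Neither has $D_j=[\Lambda,z_j]$, where $\Lambda$ is the degree operator. Thus (7) holds on $L$, and $L\cong\mathcal F\otimes L_x$.

The operator $\Lambda-\bar H\otimes1$ commutes with $\mathcal A$, so it acts on the second factor only. It can be read off on $L^W$, because $\mathcal F^W$ consists of the constants, on which $\bar H=0$. This gives $\mathrm{tr}_L(wq^\Lambda)=\mathrm{tr}_{\mathcal F}(wq^{\bar H})\,\mathrm{tr}_{L^W}q^\Lambda$. Summing over $l$, we obtain

$$
\frac{\chi_\tau(w)}{\det(1-qw)}=\mathrm{tr}_{\mathcal F}(wq^{\bar H})\,R_\tau(q),\qquad R_U(q):=\frac1{|W|}\sum_{w\in W}\frac{\chi_U(w)}{\det(1-qw)}, \tag{11}
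$$

where $\chi_U$ is the character of $U$. Averaging against $\chi_V$ gives $\mathrm{tr}\,q^H=R_{\tau\otimes V}/R_\tau$.

Now $\mathbb C[A]\otimes V$ is the $N$-th tensor power of $\mathbb C[A_1]\otimes\mathbb C^\nu$. The even and odd parts of the latter space have graded dimensions $(\nu_\pm+q\nu_\mp)/(1-q^2)$. By Schur–Weyl duality $R_{\tau\otimes V}$ is the numerator of (4), and $R_\tau$ is the special case $\nu_+=1$, $\nu_-=0$. The product for $\nu_\pm=1$ follows from the formula [15]

$$
S_\lambda\Big[\frac1{1-q}\Big]=\prod_{b\in\lambda}\frac{q^{\mathrm{row}(b)-1}}{1-q^{h(b)}} .
$$

This proves (I).

For the other two statements we use the Dunkl–Opdam operators and their intertwiners [16,17]. Put $s_i=M_{i,i+1}$ and $\pi_i=(1+M_iM_{i+1})/2$. Let $\rho$ be the cyclic permutation $j\mapsto j+1$ modulo $N$, and define

$$
u_j=A_jB_j+\sum_{k<j}T_{jk}+\frac\gamma2M_j,\qquad \Theta_i=(u_i-u_{i+1})s_i+\pi_i,\qquad\Phi=A_1\rho,\qquad\Psi=\rho^{-1}B_1 .
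$$

The $u_j$ commute with the $M_k$ and with $\bar H$. The transposition $s_i$ commutes with $u_j$ for $j\ne i,i+1$. From (9), with indices modulo $N$ in (13),

$$
u_{i+1}s_i=s_iu_i+\pi_i,\qquad\Theta_i^2=\pi_i-(u_i-u_{i+1})^2, \tag{12}
$$

$$
\Phi u_j=u_{j+1}\Phi,\qquad u_j\Psi=\Psi u_{j+1},\qquad\Phi\Psi=u_1-\frac\gamma2M_1,\qquad\Psi\Phi=u_N+\frac\gamma2M_N . \tag{13}
$$

The $u_j$ commute with each other [16], and (12) and (13) show that their symmetric polynomials are central. On a joint eigenvector of $(u_j,M_j)$, the operator $\Theta_i$ interchanges the eigenvalues in places $i$ and $i+1$. The operator $\Phi$ moves the last pair of eigenvalues to the first place, reverses its $M$-eigenvalue, and raises the energy by one.

On $\tau$ the sums $\sum_{k<j}T_{jk}$ are the Jucys–Murphy elements, whose eigenvalues are the contents of the boxes [18]. Therefore a symmetric polynomial in the $u_j$ acts on $\mathcal F$ by its value at the numbers $\hat c(b)$. The degree-zero part of $\sum_jz_j^2$ is $\sum_j(A_jB_j+B_jA_j)=2\sum_ju_j$, so (10) yields

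$$
\sum_jy_j=2\sum_b\hat c(b). \tag{14}
$$

By a *signed ordering* $\omega$ we mean an ordering $b_1,\dots,b_N$ of the boxes together with signs $\eta_1,\dots,\eta_N$. We claim the following.

$(*)$ *Counted with algebraic multiplicity, the joint spectrum of $(u_j,M_j)$ on $\mathcal F$ consists of the values $(\hat c(b_j),\eta_j)$, once for each signed ordering.*

To prove this, take $p\in\mathbb C^N$ and let $p_j$ act as multiplication by the function $wx\mapsto(wp)_j$. A reflection changes a vector by a multiple of its root, so $[D_j,p_k]$ is symmetric in $j,k$. Replacing $D_j$ by $D_j+p_j$ therefore preserves (9), and $\mathcal F$ remains irreducible. The symmetric polynomials in the $u_j$ are then scalars, polynomial in $p$. They define a multiset $U(p)$, and every joint eigenvalue of the $u_j$ is an ordering of it.

For large $p$ we have $u_j=-p_j^2/4+O(|p|)$. On a nonempty open set of $p$, the elements of $U(p)$ are thus distinct, no two differ by $1$, and none equals $\pm\gamma/2$. There all $\Theta_i$ and $\Phi$ are invertible, and they connect all $2^NN!$ signed orderings. Each of these consequently occurs once. For any polynomial $\mathcal P$ and any signs $\eta$, this means

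$$
\mathrm{tr}\,\mathcal P(u)\big|_{M=\eta}=\sum_{\text{orderings of }U(p)}\mathcal P .
$$

Both sides are polynomial in $p$. The identity therefore holds at $p=0$, which is $(*)$.

We now classify the real lattices. For such a lattice $\bar x_j=\pm x_j$, so the orbit is closed under complex conjugation. Consider the Hermitian form

$$
\langle\varphi,\varphi'\rangle=\sum_{z\in Wx}\overline{\varphi(\bar z)}\,\varphi'(z).
$$

With respect to it $W$ is unitary, $z_j^\dagger=z_j$ and $D_j^\dagger=-D_j$. Hence $A_j^\dagger=B_j$ and $u_j^\dagger=u_j$. On the subspace $\mathcal F^+$ where all $M_j=1$ we have $\varphi(\bar z)=\varphi(z)$, so the form is positive definite there.

Let $b,b'$ be different boxes. By $(*)$ there is a unit vector $v\in\mathcal F^+$ with $u_1v=\hat c(b)v$ and $u_2v=\hat c(b')v$. Relation (12) gives $(\hat c(b')-\hat c(b))\langle v,s_1v\rangle=1$. Since $s_1$ is unitary,

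$$
|\hat c(b)-\hat c(b')|\ge1 . \tag{15}
$$

Next take any box $b$ and a unit vector $v\in\mathcal F^+$ with $u_1v=\hat c(b)v$, so that $A_1B_1v=(\hat c(b)-\gamma/2)v$. The vector $B_1v$ has $M_1=-1$ and all other $M_k=1$, so every $T_{1k}$ annihilates it. By (9),

$$
A_1B_1\,B_1v=(B_1A_1+\gamma)B_1v=(\hat c(b)+\gamma/2)B_1v .
$$

As $B_1^2v$ lies in $\mathcal F^+$, we find

$$
0\le\langle B_1^2v,B_1^2v\rangle=\hat c(b)^2-\gamma^2/4 . \tag{16}
$$

By (15), neither diagram contains the box $(2,2)$, so each nonempty diagram is a hook. We call its box $(1,1)$ the corner.

- If $\gamma>1$, (16) forbids content $-1$ in $\lambda$ and content $+1$ in $\mu$. So $\lambda$ is a row and $\mu$ is a column.
- If $\gamma<1$, two corners would violate (15). So one diagram is empty.
- If $\gamma=1$ and both diagrams are nonempty, (15) forces $\lambda$ to be a row and $\mu$ a column.

Only the labels in the table are thus possible.

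To show that they all occur, we first locate the zeros of (5). Their reality is known [10,11], and the sign count is brief. In both cases all Laguerre parameters exceed $-1$. So $f$ has simple positive zeros and is positive for $y\le0$, while $g$ has simple negative zeros and is positive for $y\ge0$.

At the zeros of $f$, the polynomial $Q$ equals $-f'g$ or $-yf'g$. These values are nonzero and alternate in sign, and the sign changes once more at $+\infty$. Hence a zero of $Q$ follows each zero of $f$. In the same way a zero of $Q$ precedes each zero of $g$. In case (b), $Q(0)<0$ gives one more positive zero, before the first zero of $f$ if there is one. Since $\deg Q=N$, we have found all the zeros: $n$ positive and $m$ negative, all simple, and none shared with $f$.

Condition (2) now follows from the trivial-monodromy argument of ref. [19]. The functions

$$
\psi_1=\xi^{1/2+\kappa}e^{-\xi^2/2}f(\xi^2),\qquad\psi_2=\xi^{1/2+\kappa'}e^{\xi^2/2}g(\xi^2)
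$$

solve the Schrödinger equation with potential $\xi^2+(\kappa^2-\frac14)/\xi^2$ at two different energies. Here $\kappa=\kappa'=\gamma-2$ in case (a), and $\kappa=-\kappa'=\gamma$ in case (b). Their Wronskian $\mathcal W$ is $2\xi^{2\gamma-2}Q(\xi^2)$ in case (a) and $2Q(\xi^2)$ in case (b). By Crum's theorem [20], $\psi_1/\mathcal W$ solves the Schrödinger equation whose potential is shifted by $-2(\log\mathcal W)''$. In both cases this potential is

$$
\xi^2+\frac{\gamma^2-\frac14}{\xi^2}+\sum_k\left[\frac2{(\xi-x_k)^2}+\frac2{(\xi+x_k)^2}\right]. \tag{17}
$$

In the variable $\zeta=\xi-x_j$, the expansion of (17) is

$$
\frac{2}{\zeta^2}+\mathrm{const}+2\big(x_j-F_j(x)\big)\zeta+\cdots . \tag{18}
$$

The solution $\psi_1/\mathcal W$ has a simple pole, so it is proportional to $\zeta^{-1}+\beta+O(\zeta)$. The order $\zeta^{-2}$ of the equation gives $\beta=0$, and the order $\zeta^0$ then gives $x_j=F_j(x)$. Thus (a) and (b) define lattices. So does (c), because (2) is invariant under $x\mapsto ix$.

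The expansion $L_n^{(\kappa)}(y)\propto y^n-n(n+\kappa)y^{n-1}+\cdots$ gives the sums $\sum_jy_j$ in the last column of the table. They agree with $2\sum_b\hat c(b)$ for the labels shown, and for fixed $\gamma\ne1$ they are all different. So (14) identifies the labels. Since a label determines its lattice, the list is complete for $\gamma\ne1$.

For $\gamma=1$, apply (10) to $G=\prod_jz_j^2$. For a label in the table, the polynomial $G_\tau$ coincides with the product of the zeros of $Q$ throughout the corresponding range of $\gamma$. The leading coefficient of $Q$ does not depend on $\gamma$. If $0<m<N$, then $Q(0)\to0$ as $\gamma\to1$, because $L_k^{(-1)}(0)=0$ for $k\ge1$. So $G_\tau=0$ at $\gamma=1$, and no lattice has this label. Only the lattice of ref. [3] and its mirror image remain. This proves (II).

Let us turn to the integrals of motion on a real lattice. The numbers $\hat c(b)$ are distinct, so by $(*)$ the space $\mathcal F$ has a basis of joint eigenvectors $v_\omega$, one for each signed ordering. The operator $\bar H$ is diagonal in this basis.

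Consider the sector of $V$ with $N_a$ spins of colour $a$. Divide $\{1,\dots,N\}$ into consecutive blocks $I_1,\dots,I_\nu$ of sizes $N_1,\dots,N_\nu$. An invariant vector of $\mathcal F\otimes V$ in this sector is determined by its component $\varphi\in\mathcal F$ along the configuration with colour $a$ on $I_a$. This identifies the sector with the space of $\varphi$ satisfying

$$
M_j\varphi=\epsilon_a\varphi\quad(j\in I_a),\qquad s_i\varphi=\varphi\quad(i,i+1\text{ in the same block}), \tag{19}
$$

and $H$ acts on $\varphi$ as $\bar H$. On each sector we define

$$
K_{a,r}=\sum_{j\in I_a}u_j^{\,r},\qquad1\le a\le\nu,\quad0\le r\le N . \tag{20}
$$

By (12) these operators preserve (19), so they act on the spin chain. They commute with each other and with $H$. They are frozen $B_N$ analogues of the Gelfand–Tsetlin charges of the spin Calogero–Sutherland model [21].

A joint eigenspace of the $K_{a,r}$ is specified by the set of values $\hat c_i$ placed in each block, that is, by a word $\sigma$. Let $\varphi=\sum_\omega\varphi_\omega$, with $\varphi_\omega\in\mathbb Cv_\omega$, lie in this eigenspace. For $i,i+1$ in the same block, (19) gives $\Theta_i\varphi=(1+u_i-u_{i+1})\varphi$. In components,

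$$
\big(1+\hat c(b_i)-\hat c(b_{i+1})\big)\varphi_\omega=\Theta_i\varphi_{\omega'},
$$

where $\omega'$ is $\omega$ with places $i$ and $i+1$ interchanged. The factor on the left is nonzero when $\hat c(b_i)>\hat c(b_{i+1})$. By induction on the number of inversions, $\varphi$ is determined by its component at the signed ordering $\omega_\sigma$ in which $\hat c$ increases within each block.

Each of these eigenspaces therefore has dimension at most one. There are $\nu^N=\dim V$ words, so each has dimension exactly one. Its energy is the eigenvalue of $\bar H$ on $v_{\omega_\sigma}$.

It remains to compute the eigenvalue $E_\omega$ of $\bar H$ on $v_\omega$. We use a variant of the periodic tableaux of ref. [22]. For a box $b$ that is not a corner, let $b^-$ be its neighbour in the direction of the corner. For the real lattices listed in (II), $\hat c(b)=\pm\gamma/2$ holds only at corners, and $\hat c(b)-\hat c(b')=\pm1$ holds only for neighbours. Let $C$ be the convex set of real vectors $(t_b)$ with

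$$
0<t_b<2\quad\text{for corners},\qquad0<t_b-t_{b^-}<2\quad\text{for the other boxes}.
$$

A generic $t\in C$ defines a signed ordering $\omega(t)$. The boxes are ordered by the fractional parts of the $t_b$. A box of $\lambda$ gets the sign $(-1)^{\lfloor t_b\rfloor}$, and a box of $\mu$ gets the sign $-(-1)^{\lfloor t_b\rfloor}$. Every signed ordering arises, since the $t_b$ can be prescribed modulo $2$. We claim that

$$
E_{\omega(t)}=\mathrm{const}+\sum_b\lfloor t_b\rfloor . \tag{21}
$$

A generic segment in $C$ crosses the walls $t_b-t_{b'}\in\mathbb Z$ and $t_b\in\mathbb Z$ one at a time, so it suffices to check these two kinds of crossing.

- At a wall $t_b-t_{b'}\in\mathbb Z$, two adjacent entries of $\omega$ are interchanged. This is effected by some $\Theta_i$, which preserves the energy. By (12), it can annihilate $v_\omega$ only if the two boxes are neighbours with equal signs. But neighbours meet only at $t_b-t_{b^-}=1$, where their signs are opposite.
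- When $t_b$ increases through an integer, the last entry moves to the first place and changes sign. This is effected by $\Phi$, which raises the energy by one. By (13), it can annihilate $v_\omega$ only if $b$ is a corner. But a corner crosses only $t_b=1$, and just below this value $\Psi\Phi=\pm\gamma\neq0$.

This proves (21).

Put $d_b=\lfloor t_b\rfloor$ for corners and $d_b=\lfloor t_b\rfloor-\lfloor t_{b^-}\rfloor$ otherwise. In a hook, $h(b)$ counts $b$ together with the boxes beyond it, so $\sum_b\lfloor t_b\rfloor=\sum_bh(b)d_b$. Away from the corners, $d_b=1$ if $b$ and $b^-$ have different signs. If their signs agree, $d_b$ is $0$ when $b^-$ precedes $b$ and $2$ when it follows $b$.

Number the boxes by increasing $\hat c$. In $\omega_\sigma$, box $i$ has the sign $\epsilon_{\sigma_i}$, and it precedes box $i+1$ exactly when $\sigma_i\le\sigma_{i+1}$. The contributions $h(b)d_b$ are then as follows.

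- Neighbours $i,i+1$ in a row contribute $(N-i)\,\delta(\sigma_i,\sigma_{i+1})$.
- Neighbours $i,i+1$ in a column contribute $i\,[2-\delta(\sigma_i,\sigma_{i+1})]$.
- The corner of $\lambda$ is box $m+1$ and contributes $|\lambda|(1-\epsilon_{\sigma_{m+1}})/2$.
- The corner of $\mu$ is box $m$ and contributes $|\mu|(1+\epsilon_{\sigma_m})/2$.

The pairs $i,i+1$ with $i<m$ lie in a column, and those with $i>m$ lie in a row. The pair $m,m+1$ lies in a column in case (b) and in a row in case (c). In case (a) these two boxes are not neighbours.

To fix the constant in (21), take $\nu=1$ and $\epsilon_1=1$. The only state is then the constant function, whose energy is zero. Subtracting its contributions gives (6), and (III) is proved.

We close with a few remarks. For the Hermitian chains (3), formula (6) reads

$$
E(\sigma)=2\sum_{i:\ \sigma_i>\sigma_{i+1}}e_i .
$$

This is a vertex-model energy of the kind known for the type $A$ chains [23], with a dispersion that changes sign. For $\gamma>1$ we have $e_m=0$. The chain is then isospectral to a ferromagnetic Laguerre chain of $n$ sites together with an independent antiferromagnetic one of $m$ sites, although (3) couples the two sides of the origin. For $\gamma<1$ the bond $e_m$ does not vanish. Within each family the spectrum is independent of $\gamma$, and it jumps at $\gamma=1$, where a site reaches the origin.

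A simple example is $N=3$, $\gamma=2$, $m=1$. The sites are the roots of $y^3-4y^2-4y+8$, and the spin-$\frac12$ chain (3) has a sixfold level $E=0$ and a twofold level $E=2$.

When $0<m<N$ and the reflection matrix has both signs, the Hamiltonian (1) is in general not Hermitian, but (I) and (III) hold as stated. Statement (I) applies to every non-real lattice as well. We have not determined which further pairs $(\lambda,\mu)$ are realized by non-real lattices at a given $\gamma$.
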